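# The instance complexity of estimating one stationary probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Ozdaglar and Shah estimate a stationary probability $\pi_i$ to relative error $\epsilon$ with $\tilde O(t_{\rm mix}/(\pi_i\epsilon^2))$ simulated steps. We determine, up to absolute constants, the optimal cost of this problem on each individual chain. We give a single local algorithm that is never worse than their bound and is optimal on every chain once the accuracy or the confidence is high enough. For typical states of chains whose nonzero transition probabilities are bounded below, its cost is $\tilde O(t_{\rm mix}/(\pi_i\epsilon)+t_{\rm mix}/\epsilon^2)$. For rare states of rapidly mixing $n$-state chains it is always within a factor $\tilde O(n^{1/3})$ of optimal, and the exponent $1/3$ is best possible.

## 1. Introduction

### The problem

Let $P$ be an irreducible chain on a finite or countable set $\Sigma$, with $n=|\Sigma|$, stationary law $\pi$, and finite mixing time
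$$t_{\rm mix}=\min\{t\ge1:\ \sup_x\|P^t(x,\cdot)-\pi\|_{TV}\le 1/4\}.$$
As in [1], a *query* names a state $x$ that has already been seen and returns a fresh sample from $P(x,\cdot)$. Initially only the target $i$ has been seen.

An algorithm receives $\epsilon\in(0,1)$, $\alpha\in(0,1/4]$ and an integer $\tau\ge1$. It is *valid* if, on every chain with $t_{\rm mix}\le\tau$, it outputs a number in $(1\pm\epsilon)\pi_i$ with probability at least $1-\alpha$. Some promise of this kind is needed in order to stop [1, §2.4]. Let $N$ be the number of queries and $\Lambda=\ln(1/\alpha)$. The symbols $O$, $\lesssim$, $\asymp$ hide absolute constants.

Let $T=\min\{t\ge1:X_t=i\}$, and set
$$m=\mathbb E_iT=1/\pi_i,\qquad H=\sup_x\mathbb E_xT,\qquad \bar H=H+\tau .$$
Put $h(x)=\mathbb E_xT$ for $x\ne i$, and $h(i)=0$. Let $\sigma(x)$ be the standard deviation of $h(Y)$ for $Y\sim P(x,\cdot)$. Define
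$$V=\sum_x\pi_x\sigma(x)^2,\qquad S=\sum_x\pi_x\sigma(x).$$
Then $S^2\le V\le2H\le4t_{\rm mix}/\pi_i$ (Section 2). The central-limit variance of the visit frequency to $i$ is $\pi_i^2V$.

### Previous results

* The main result of Lee, Ozdaglar and Shah [1, Theorem 1 and Corollary 1] is that their estimate is accurate after $\tilde O(H\Lambda/\epsilon^2)=\tilde O(t_{\rm mix}\Lambda/(\pi_i\epsilon^2))$ queries. Their stopping rule guarantees relative error $O(\epsilon t_{\rm mix})$.
* Markov chain Chernoff bounds [2] give the rate $t_{\rm mix}\Lambda/(\pi_i\epsilon^2)$ for a stationary trajectory. For reversible chains, Paulin's Bernstein inequality [3] gives the leading term $V\Lambda/\epsilon^2$. Cousins, Haddadan and Upfal [4] obtain a comparable term without knowing the variance. By the central limit theorem, trajectory averages cannot beat $V/\epsilon^2$. To my knowledge this is the best leading term proved for an unknown chain in this model.
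* Webber, Aristoff and Simpson [5] show that $\pi_i^2S^2$ is the optimal asymptotic variance among weighted-ensemble splitting schemes. Their near-optimal scheme is built from $h$ and $\sigma$, which are unknown here. Their guarantee is a limit in time and in the number of particles.
* The faster algorithms of [6, 7] read entries of $P$, so they use a stronger oracle.

### New results

Define
$$\boxed{\ \Gamma=\Big(\frac{S^2}{\epsilon^2}+\frac{H+\tau}{\epsilon}\Big)\Lambda\ }$$
and $\ell=\ln(\bar H\Lambda/\epsilon)$. For a finite chain, let $p$ be the smallest nonzero entry of $P$.

**Theorem 1.** There is a valid algorithm that, on every chain with $t_{\rm mix}\le\tau$, satisfies
$$\mathbb EN\lesssim\Gamma+\min\{R_0,R_1,R_2\},$$
where
$$R_0=\frac{V\Lambda}{\epsilon^2},\qquad
R_1=\inf_{A_0\ni i\text{ finite}}\Big\{\frac{\ell\tau\bar H\sqrt{|A_0|\Lambda}}{\epsilon}+\frac{\bar H^2\pi(A_0^c)\Lambda}{\epsilon^2}\Big\},$$
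$$R_2=\frac{\ell\sqrt{n\tau H\Lambda}}{\epsilon}+\min\Big\{(n\ell)^{1/3}\Big(\frac{\bar HS\Lambda}{\epsilon^2}\Big)^{2/3},\ \frac{n\ell}{p}\Big\},$$
and $R_2=\infty$ if $n=\infty$. The algorithm knows only $i,\epsilon,\alpha,\tau$.

**Theorem 2.** Let $\epsilon\le1/100$. For every chain $P$ with $t_{\rm mix}\le\tau/8$,
$$\inf_{\text{valid algorithms}}\mathbb E_PN\asymp\Gamma .$$
In particular, the lower bound applies to valid algorithms tailored to $P$.

**Corollary 3.** The algorithm of Theorem 1 has the following properties.

(a) *Optimality on every chain.* If $n\ge2$, then $\mathbb EN\lesssim\Gamma$ once $\Lambda/\epsilon^2$ exceeds a threshold depending only on $P,i,\tau$.

(b) *Sparse chains.* Every finite chain satisfies $S^2\le(2t_{\rm mix}/p)(\log_2(1/\pi_i)+3)^2$. If $p=\Omega(1)$ and $\pi_i\le100/n$ (which holds for at least 99% of the states), then
$$\mathbb EN\lesssim \ell^2\,\tau\Lambda\Big(\frac1{\pi_i\epsilon}+\frac1{\epsilon^2}\Big).$$

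(c) *All accuracies.* Always $\mathbb EN\lesssim\Gamma/\epsilon$. If $H\ge16\tau$, for example if $\pi_i\le1/(16\tau)$, then also $\mathbb EN\lesssim(n\tau\ell^2)^{1/3}\,\Gamma$.

**Theorem 4.** There are constants $c,n_0>0$ with the following property. Let $\alpha=1/4$ and $n_0\le n\le c\epsilon^{-3}$. For every valid algorithm there is a chain on $n+2$ states, with $t_{\rm mix}=1$ and $H\ge16\tau$, on which $\mathbb EN\ge c\,n^{1/3}\Gamma$.

With $\tau=O(t_{\rm mix})$, Theorem 1 is always $O(t_{\rm mix}\Lambda/(\pi_i\epsilon^2))$. In case (b) it improves on this by the factor $\min\{1/\epsilon,1/\pi_i\}$, up to logarithms. Two-state chains can have $S^2\asymp t_{\rm mix}/\pi_i$, so by Theorem 2 any such improvement must depend on the chain. By Theorem 4, the remainder term in Theorem 1 cannot be dropped.

### Method

We correct return times by a martingale control variate, an idea of Henderson and Glynn [8]. We take extra samples at $x$ in proportion to $\sigma(x)$, which is Neyman allocation. For stratified sampling with known strata weights, adaptive allocation and a cube-root law were studied by Carpentier and Munos [9]. Testing the variance before the final estimate follows [10].

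The main difficulties here are that $h$ must be learned from local queries, and that the variance must be certified even when learning fails.

## 2. Preliminaries

For bounded $f$, let $\sigma_f(x)$ be the standard deviation of $f$ under $P(x,\cdot)$, and let
$$\mathcal E(f)=\pi(\sigma_f^2)=\pi(f^2)-\pi((Pf)^2).$$
Then $\sqrt{\mathcal E}$ is a seminorm that vanishes on constants, and $\mathcal E(h)=V$. We use the standard facts [11]
$$Ph-h=m\mathbf 1_i-1,\qquad \mathbb E_i\sum_{t<T}f(X_t)=m\,\pi(f),\tag{1}$$
$$\|P^t(x,\cdot)-P^t(y,\cdot)\|_{TV},\ \ \|P^t(x,\cdot)-\pi\|_{TV}\ \le\ 2^{-\lfloor t/t_{\rm mix}\rfloor}.\tag{2}$$
By (2), $H$ is finite. With $u_t=\sum_{s<t}P^s\mathbf 1_i$, summing (1) gives
$$m\,u_t=t-h+P^th.\tag{3}$$
Letting $t\to\infty$ and using (2), the oscillation of $h$ is at most $2mt_{\rm mix}$. Hence $H\le2mt_{\rm mix}$. Since $\mathbb E_xT\le t+P^th(x)$ for $t\ge1$,
$$H\le t+\pi(h)+2^{-\lfloor t/t_{\rm mix}\rfloor}H.\tag{4}$$
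For $f\ge0$ and $F=\sum_{t<T}f(X_t)$, expanding the square and using the Markov property gives
$$\mathbb E_xF^2\le2\,\mathbb E_xF\cdot\sup_y\mathbb E_yF.\tag{5}$$
Finally, $T-\mathbb E_xT=\sum_{t<T}(h(X_{t+1})-Ph(X_t))$ is a sum of martingale differences, so
$$\mathbb E_x\sum_{t<T}\sigma(X_t)^2=\operatorname{Var}_xT\le\mathbb E_xT^2\le2H\,\mathbb E_xT\le 2H^2.\tag{6}$$
In particular $\operatorname{Var}_iT=mV$ and $V\le2H$.

**Lemma 5.** Let $\beta\le1/4$.

(a) Given $B\ge H$, a fixed number $O(B\epsilon^{-2}\log(1/\beta))$ of queries yields a value in $(1\pm\epsilon)\pi_i$ with probability at least $1-\beta$.

(b) With $O(\bar H\log(1/\beta))$ expected queries one can compute $B,\tilde m\ge1$ such that $\mathbb EB^2\lesssim\bar H^2$ and, with probability at least $1-\beta$,
$$H\le B\le48\bar H,\qquad m/2\le\tilde m\le2m.\tag{7}$$

*Proof.* (a) Walk $t=\lceil40B/\epsilon^2\rceil$ steps from $i$, and let $v$ count the visits to $i$ at times $0,\dots,t-1$. By (1),
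$$mv-t=h(X_t)-M,\qquad M=\sum_{s<t}\big(h(X_{s+1})-Ph(X_s)\big).$$
The walk is covered by $v$ excursions, so Wald's identity gives $\mathbb EM^2\le mV\,\mathbb Ev\le(t+H)V$. Hence $\mathbb E(mv-t)^2\le10Ht$, and $v/t\in(1\pm\epsilon)\pi_i$ with probability at least $3/4$. Take the median of $O(\log(1/\beta))$ repetitions.

(b) Let $Y=\min\{t\ge3\tau:X_t=i\}$ for a walk from $i$. Then $\mathbb EY\le3\bar H$ and $\mathbb EY^2\lesssim\bar H^2$. Let $B$ be four times the median of $O(\log(1/\beta))$ copies of $Y$. The median is at most twice the sample mean, so $\mathbb EB^2\lesssim\bar H^2$.

Let $s$ be the least integer with $\mathbb P(Y>s)\le5/8$. With probability at least $1-\beta/2$ the median lies in $[s,12\bar H]$. By (2), $\mathbb P_x(T>s)\le5/8+1/8$ for every $x$, so $H\le4s$. For $\tilde m$, invert the output of (a) with $\epsilon=1/2$ and failure probability $\beta/2$. ∎

In Sections 3 and 4, $B$ and $\tilde m$ are fixed and satisfy (7).

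## 3. An unbiased sampler with testable variance

Fix $\lambda>0$. A *design* consists of an antisymmetric function $\psi:\Sigma^2\to[-B,B]$ and a function $k:\Sigma\to\{1,2,\dots\}$. The value $\psi(y,y')$ is a guess for $h(y)-h(y')$. For independent $Y,Y'\sim P(x,\cdot)$, put
$$\rho(x)^2=\mathbb E\big(\psi(Y,Y')-h(Y)+h(Y')\big)^2.$$
The *risk* of the design is
$$\mathcal R=\pi\big(\sigma^2/k+\rho^2+\lambda^2k\big).$$
The *plain design* $\psi=0$, $k=1$ has risk $3V+\lambda^2$.

A *run* simulates an excursion $X_0=i,\dots,X_T=i$, starting with $W_0=0$. At step $t$ it draws $X_{t+1}$ and $k(X_t)$ extra samples $Y_j$ from $P(X_t,\cdot)$, and sets
$$W_{t+1}=W_t+1+\frac1{k(X_t)}\sum_j\psi(Y_j,X_{t+1}).$$
The run *switches off*, before drawing the samples of step $t$, at the first time $t\le T$ at which

* $|W_t|>2B$, or
* $t<T$ and $\lambda^2\sum_{s\le t}k(X_s)>B^2$.

If this happens, let $\zeta$ be that time, set $I=1$, and finish the excursion without extra samples. Otherwise set $\zeta=T$ and $I=0$. The output is $Z=W_\zeta+T-\zeta$. Let $G$ be the number of extra samples, so that $\lambda^2G\le B^2$.

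From two independent runs form the observable statistic
$$U=\min\{B^2,(Z-Z')^2\}+B^2I+\lambda^2(G+G')\in[0,4B^2].$$

**Lemma 6.** Every design satisfies
$$\mathbb EZ=m,\qquad \operatorname{Var}Z\le144\,\mathbb EU,\qquad \mathbb EU\le16\,m\mathcal R .$$

*Proof.* Let $M_0=0$, and $M_t=W_t+h(X_t)-m$ for $1\le t\le\zeta$. By (1), with $k=k(X_t)$,
$$M_{t+1}-M_t=\frac1k\sum_j\big(h(Y_j)-Ph(X_t)\big)+\frac1k\sum_j\big(\psi(Y_j,X_{t+1})-h(Y_j)+h(X_{t+1})\big).$$
Both averages have conditional mean zero, the second by antisymmetry. Their conditional second moments are at most $\sigma^2/k$ and $\rho^2$. By (1),
$$\mathbb EM_\zeta=0,\qquad\mathbb EM_\zeta^2\le2m\,\pi(\sigma^2/k+\rho^2).$$
Given the history up to $\zeta$, the output $Z$ has mean $m+M_\zeta$ and, by (6), variance at most $2H^2I$. Thus $\mathbb EZ=m$.

A switch-off of the first kind forces $|M_\zeta|\ge B$. One of the second kind forces $\lambda^2\sum_{s<T}k(X_s)>B^2$. Markov's inequality gives
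$$B^2\,\mathbb EI\le\mathbb EM_\zeta^2+\lambda^2m\,\pi(k)\le2m\mathcal R.$$
So $\operatorname{Var}Z\le6m\mathcal R$ and $\mathbb EU\le(12+2+2)m\mathcal R$.

For the remaining bound, note that $|W_\zeta|\le4B$. By (6), the conditional second moment of $Z$ given the history up to $\zeta$ is at most $36B^2$. Hence $\mathbb E[I(Z-Z')^2]\le144B^2\,\mathbb EI$. If $I=I'=0$, then $|Z-Z'|\le4B$. Therefore
$$2\operatorname{Var}Z=\mathbb E(Z-Z')^2\le16\,\mathbb E\min\{B^2,(Z-Z')^2\}+288B^2\,\mathbb EI.\qquad∎$$

## 4. Learning a design

Suppose $\lambda^2\ge\epsilon B$, and set
$$L=\lambda^2\Lambda/\epsilon^2,\qquad b=\lceil\log_2(100L)\rceil,\qquad D=\tau b .$$
Then $L\ge B$ and $H^2/L\le\lambda^2$. By (4) with $t=D$,
$$H-\pi(h)\le2D.\tag{8}$$

### Fitting on a given set

The procedure $\mathrm{Fit}(A,K)$ takes a finite set $A\ni i$ of seen states and a positive integer $K$. All its samples are fresh.

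1. Let $f_0=0$ on $\Sigma$. For $t=1,\dots,2D$ and each $x\in A$, run $K$ walks from $x$. Stop each walk at the first time $s\ge1$ with $X_s\in A$ or $s=t$. Let $f_t(x)$ be $\mathbf 1_i(x)$ plus the average of the values $f_{t-s}(X_s)$.
2. Let $\hat m$ be the mean of $\lceil L/\tilde m\rceil$ return times to $i$. Choose $t^*$ uniformly in $\{D,\dots,2D-1\}$, and put $g=-\hat mf_{t^*}$. For $y,y'\in A$, let $\psi(y,y')$ be $g(y)-g(y')$ clipped to $[-B,B]$. For other pairs let $\psi=0$.
3. For $x\in A$, let $\hat d(x)^2$ be the average of $\psi(Y,Y')^2$ over $K'=\lceil L/|A|\rceil$ independent pairs drawn from $P(x,\cdot)$. Put $k(x)=1+\lfloor\hat d(x)/\lambda\rfloor$. Off $A$, put $k=1$.

Steps 2 and 3 use $O(L+|A|)$ expected queries. For $X\sim\pi$ and conditionally independent $Y,Y'\sim P(X,\cdot)$, define
$$\omega(A)=\mathbb E\big[(h(Y)-h(Y'))^2;\ \{X,Y,Y'\}\not\subseteq A\big].$$

**Lemma 7.** If $K\ge4$, the design returned by $\mathrm{Fit}(A,K)$ satisfies
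$$\mathbb E\mathcal R\lesssim\lambda^2+S^2+H/K+\omega(A)+BS\sqrt{|A|/L}.$$
The last term can be omitted if $A=\Sigma$ and $L\ge16nb/p$.

*Proof.* **Step 1.** For the analysis, extend $f_t$ by $f_t(y)=Pf_{t-1}(y)$ for $y\notin A$. This also extends $g$ to $\Sigma$.

Condition on $f_0,\dots,f_{t-1}$. Along a walk of round $t$, the sequence
$$Pf_{t-1}(x),\ f_{t-1}(X_1),\ f_{t-2}(X_2),\ \dots,\ f_{t-s}(X_s)$$
is a martingale. So $f_{t-s}(X_s)$ has mean $Pf_{t-1}(x)$, and its variance $v_t(x)$ satisfies
$$\sum_{x\in A}\pi_xv_t(x)=\sum_{j<t}\nu_j\big(\sigma_{f_{t-1-j}}^2\big),\qquad
\nu_j(y)=\mathbb P_\pi(X_0\in A;\ X_1,\dots,X_j\notin A;\ X_j=y).$$
In the two-sided stationary chain, $\nu_j(y)$ is the probability of being at $y$ with the most recent visit to $A$ exactly $j$ steps ago. Hence $\sum_j\nu_j\le\pi$.

The error $e_t=f_t-u_t$ equals $Pe_{t-1}$ plus conditionally centred noise, and $e_0=0$. Thus
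$$\mathbb E\pi(e_t^2)=\mathbb E\pi(e_{t-1}^2)-\mathbb E\mathcal E(e_{t-1})+\frac1K\,\mathbb E\sum_{x\in A}\pi_xv_t(x).$$
Summing over $1\le t\le2D$ gives
$$\sum_{t<2D}\mathbb E\mathcal E(e_t)\le\frac1K\sum_{t<2D}\mathbb E\mathcal E(f_t)\le\frac2K\sum_{t<2D}\big(\mathbb E\mathcal E(e_t)+\mathcal E(u_t)\big).$$
By telescoping and (8),
$$\sum_t\mathcal E(P^th)\le\operatorname{Var}_\pi h\le\pi(h)\big(H-\pi(h)\big)\le2DH.$$
So (3) gives $m^2\sum_{t<2D}\mathcal E(u_t)\le4DV+4DH\le12DH$. Since $K\ge4$, we conclude that
$$m^2\,\mathbb E\mathcal E(e_{t^*})\le48H/K .$$

**Step 2.** By (3), up to an additive constant,
$$g-h=\Big(\frac{\hat m}m-1\Big)h-\frac{\hat m}mP^{t^*}h-\hat m\,e_{t^*}.$$
The variable $\hat m$ is independent of $(t^*,e_{t^*})$, and $\mathbb E(\hat m/m-1)^2\le4H/L\le4$. By (2), $\mathcal E(P^{t^*}h)\le(H/L)^2$. Hence
$$\mathbb E\mathcal E(g-h)\lesssim H^2/L+H/K\le\lambda^2+H/K.$$
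Clipping can only move $g(y)-g(y')$ closer to $h(y)-h(y')\in[-B,B]$. Therefore
$$\pi(\rho^2)\le2\mathcal E(g-h)+\omega(A).$$

**Step 3.** Condition on $\psi$. States outside $A$ contribute at most $\omega(A)+\lambda^2$ to $\pi(\sigma^2/k+\lambda^2k)$.

Fix $x\in A$ and let $d^2=\mathbb E\psi(Y,Y')^2$. The triangle inequality gives $|d-\sqrt2\sigma|\le\rho$. Hence
$$\lambda^2\,\mathbb Ek\le\lambda^2+\lambda d\lesssim\lambda^2+\lambda\sigma+\rho^2.$$
If $\rho\ge\sigma/3$, then $\sigma^2/k\le9\rho^2$. Otherwise $d\ge\sigma>0$. In that case let $\psi_x\le B$ be the supremum of $|\psi|$ over pairs of successors of $x$. The Chernoff bound for the event $\hat d^2<d^2/2$, together with $k\ge\hat d/\lambda$, gives
$$\mathbb E[\sigma^2/k]\le\sqrt2\,\lambda\sigma+\sigma^2\exp\big(-K'd^2/(8\psi_x^2)\big).$$
As $e^{-z^2}\le1/z$, the last term is at most $\sigma B\sqrt{8|A|/L}$. Averaging over $\pi$ and using $\lambda S\le\lambda^2+S^2$ proves the first claim.

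Now let $A=\Sigma$, so that $|\psi|$ is a pseudometric. For successors $y\ne y'$ attaining $\psi_x$,
$$d^2\ge p\,\mathbb E\big[\psi(y,Y')^2+\psi(y',Y')^2\big]\ge p\psi_x^2/2.$$
If $L\ge16nb/p$, the exponential terms therefore contribute at most $Ve^{-b}\lesssim\lambda^2$ in total. ∎

### Choosing the set

We use two learners. A learner that gives up returns the plain design.

**Sampling learner.** Let $J=\lfloor L/D^2\rfloor$, and give up if $J=0$. Let $A$ consist of $i$ and the endpoints of $J$ independent $D$-step walks from $i$. Run $\mathrm{Fit}(A,\lceil8J/|A|\rceil)$.

**Crawling learner.** An *$r$-search* starts from $A=\{i\}$, with $i$ unfinished. While some $x\in A$ is unfinished, it performs a *trial*:

* Query $x$ up to $r$ times.
* At the first answer outside $A$, add that answer to $A$ as unfinished and end the trial.
* If all $r$ answers lie in $A$, declare $x$ finished.

Run fresh $r$-searches for $r=1,2,4,\dots$ until $\lfloor L\rfloor$ queries have been spent. Take $A$ from the last completed search, giving up if there is none. Run $\mathrm{Fit}(A,\lceil L/(|A|D)\rceil)$, giving up if its Step 1 exceeds $800L$ queries.

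**Lemma 8.** Each learner uses $O(L)$ expected queries. There is an absolute constant $\kappa\ge4$ such that the following holds when $\lambda\ge S$. Call a design *good* if $\mathcal R\le\kappa\lambda^2$.

(a) Suppose $J\ge1$ and $B^2(|A_0|/J+\pi(A_0^c))\le\lambda^2$ for some finite $A_0\ni i$. Then the sampling learner returns a good design with probability at least $0.9$.

(b) Let $\eta=8nb/L$. Suppose $D\eta\le1/2$ and $HD\eta\le\lambda^2$, and that either $BS\sqrt\eta\le\lambda^2$ or $\eta\le p/2$. Then the crawling learner returns a good design with probability at least $0.9$.

*Proof.* In both learners $|A|\le L+1$. The sampling learner has $K\ge4$ and $|A|K\le10J$, so its Step 1 costs at most $(2D)^2\cdot10J\le40L$. The crawling learner's Step 1 is capped. This proves the cost bounds.

(a) By (2), the endpoints can be coupled with independent samples from $\pi$, with failure probability at most $J2^{-b}\le0.01$. Let $\mu=|A_0|/J+\pi(A_0^c)$. For exact samples, $\mathbb E|A|\le J\mu$. Also $\mathbb E\pi(A^c)\le\mu$, because $\pi_x(1-\pi_x)^J\le1/J$. Moreover,
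$$\omega(A)\le3H^2\pi(A^c),\qquad H/K\le H|A|/J,\qquad BS\sqrt{|A|/L}\le S^2+B^2|A|/J .$$
Lemma 7 gives $\mathbb E\mathcal R\lesssim\lambda^2+B^2\mu\lesssim\lambda^2$. Apply Markov's inequality.

(b) An $r$-search has at most $2n$ trials. So all searches with $r\le L/(4n)$ are completed, and the last completed one has $b/r<\eta$.

A trial that starts with $P(x,A^c)>b/r$ finishes $x$ with probability at most $e^{-b}$. There are at most $L$ trials in total. Hence, with probability at least $0.99$,
$$P(x,A^c)\le\eta\quad\text{for all }x\in A.\tag{9}$$

Fix such an $A$. Since $D\eta\le1/2$, we have $K\ge4$ and $H/K\le HD\eta$. Each walk in Step 1 has expected length at most $1+2D\eta\le2$. So Step 1 has expected cost at most $8L$, and it exceeds its cap with probability at most $0.01$. It now suffices to show that $\mathbb E\mathcal R\lesssim\lambda^2$ for the uncapped procedure.

If $\eta\le p/2$, then (9) and irreducibility force $A=\Sigma$. Then $\omega(A)=0$, and the second claim of Lemma 7 applies.

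Otherwise, by Lemma 7 it suffices to prove
$$\omega(A)\lesssim HD\eta+HS\sqrt\eta.\tag{10}$$
Given $X=x\in A$, the conditional expectation in $\omega(A)$ is at most $\min\{2\sigma(x)^2,2\eta H^2\}\le2H\sqrt\eta\,\sigma(x)$. The states $X\notin A$ contribute $2\pi(\sigma^2\mathbf 1_{A^c})$.

To bound the latter, let $w=H-h$ and $\phi=hw$, so that $0\le\phi\le Hw$. Off $i$ we have $Ph=h-1$, and so
$$\sigma^2=\phi-P\phi+2h-H-1\le\phi-P\phi+H.$$
By stationarity,
$$\pi\big((\phi-P\phi)\mathbf 1_{A^c}\big)=\mathbb E_\pi[\phi(X_1);X_1\notin A]-\mathbb E_\pi[\phi(X_1);X_0\notin A].$$
Consequently
$$\pi(\sigma^2\mathbf 1_{A^c})\le H\pi(A^c)+H\,\mathbb E_\pi[w(X_1);\ X_0\in A,\ X_1\notin A].$$
By (2) and (9), $\pi(A^c)\le D\eta+2^{-b}\le2D\eta$. For $x\in A$, Cauchy–Schwarz gives
$$\mathbb E_x[w(X_1);X_1\notin A]\le\eta\,Pw(x)+\sqrt\eta\,\sigma(x).$$
Finally, $\pi(Pw)\le2D$ by (8). This proves (10). ∎

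## 5. Proof of Theorem 1

### The algorithm

First run Lemma 5(b) with $\beta=\alpha\epsilon^2/10$. Then alternate queries between two procedures, and return the answer of whichever ends first. One is Lemma 5(a) with $\beta=\alpha/10$. The other runs in stages $j=0,1,2,\dots$, with
$$\lambda^2=2^j\epsilon B,\qquad L=L_j=2^jB\Lambda/\epsilon,\qquad\theta=64\kappa\lambda^2\tilde m.$$
Below, $C$ denotes a sufficiently large absolute constant. Stage $j$ has three parts.

1. **Propose** the plain design and the outputs of the two learners.
2. **Test** each design using $r=\lceil CB^2(\Lambda+j)/\theta\rceil$ independent copies of $U$. Reject it as soon as their sum exceeds $r\theta$. Otherwise accept it. If no design is accepted, go to the next stage.
3. **Estimate** with the first accepted design. Take $O(\Lambda)$ groups of $r'=\lceil C\lambda^2/(\epsilon^2\tilde m)\rceil$ fresh runs. The value of a group is the mean of its outputs. A group that exceeds $20r'\theta/\lambda^2$ extra samples is abandoned and has value $0$. Return $1/\max\{1,\text{median of the values}\}$.

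### Correctness

Assume (7). Since $0\le U\le4B^2$, Chernoff bounds show that a test rejects a design with $\mathbb EU\le\theta/2$, or accepts one with $\mathbb EU>2\theta$, with probability at most
$$e^{-r\theta/(24B^2)}\le\alpha2^{-j}/60.$$
These probabilities sum to at most $\alpha/10$ over all tests.

If $\mathbb EU\le2\theta$, then $\mathbb EG\le2\theta/\lambda^2$, and Lemma 6 gives $\mathbb EZ=m$ and $\operatorname{Var}Z\lesssim\lambda^2m$. By the inequalities of Markov and Chebyshev, each group value lies in $(1\pm\epsilon/2)m$ with probability at least $0.8$. So the output lies in $(1\pm\epsilon)\pi_i$ with probability at least $1-\alpha/10$.

Adding the failure probabilities of the two uses of Lemma 5, the total error probability is at most $0.4\alpha$.

### Cost

Always $N\lesssim B\Lambda/\epsilon^2$ apart from the initial call to Lemma 5(b), and that call has expected cost $O(\bar H\Lambda/\epsilon)$. By Cauchy–Schwarz, the event that (7) fails contributes $O(\epsilon\bar H\cdot\Lambda/\epsilon^2)=O(\Gamma)$. So assume (7).

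Given the past, stage $j$ has expected cost $O(L_j)$:

* For the learners, this is Lemma 8.
* A test costs at most $2rm+(r\theta+4B^2)/\lambda^2\lesssim m+2^{-j}(\Lambda+j)B/\epsilon$ in expectation.
* The final estimate costs $O(\Lambda r'm)=O(L_j)$ in expectation for every design, because of the cap.

Let $L^*=C(\Gamma+\min\{R_0,R_1,R_2\})$. We claim that every stage with $L\ge L^*$ proposes a good design with probability at least $0.9$.

If $\lambda^2\ge V$, the plain design is good. This covers the case $L\ge R_0$. So suppose $\lambda^2<V\le2H$. Then $L\le2H\Lambda/\epsilon^2$, so $b\lesssim\ell$. Also $\lambda\ge S$, because $L\ge\Gamma$. Note that $\lambda^2L=\epsilon^2L^2/\Lambda$.

* Suppose $L\ge CR_1$. Then some $A_0$ satisfies $\lambda^2\ge2B^2\pi(A_0^c)$ and $\lambda^2L\ge4B^2D^2|A_0|$. Since $\lambda^2<2H$, the second inequality gives $L\ge2D^2$. So $J\ge L/(2D^2)\ge1$, and Lemma 8(a) applies.
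* Suppose $L\ge CR_2$. The first term of $R_2$ gives $HD\eta=8Hn\tau b^2/L\le\lambda^2/4<H/2$. The second term gives $BS\sqrt\eta\le\lambda^2$ or $\eta\le p/2$. So Lemma 8(b) applies.

This proves the claim. A good design has $\mathbb EU\le16\kappa m\lambda^2\le\theta/2$. Hence each stage with $L_j\ge L^*$, if reached, is the last with probability at least $3/4$. Since $L_j$ only doubles, the expected total cost is $O(L_0+L^*)=O(L^*)$. ∎

## 6. Proof of Theorem 2

### Upper bound

Add to every stage a fourth design, computed in advance from $P$. It has $\psi(y,y')=h(y)-h(y')$, clipped to $[-B,B]$, and $k=1+\lfloor\sigma/\lambda\rfloor$. On labels that are not states of $P$, use $\psi=0$ and $k=1$.

The correctness proof allows arbitrary designs, and the additional tests add at most $\alpha/30$ to the error probability. So the algorithm remains valid. On $P$, under (7), this design has $\rho=0$ and $\mathcal R\le\lambda^2+2\lambda S$. It is good whenever $L\ge\Gamma$, so the cost is $O(\Gamma)$.

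### Lower bound

We use the standard change-of-measure inequality, which follows from the chain rule and data processing (see [12, Lemma 1]). If $\mathrm{KL}(P(x,\cdot)\|Q(x,\cdot))\le\chi$ for all states $x$ of $P$, then $\chi\,\mathbb E_PN$ is at least the binary relative entropy between the probabilities of any output event under $P$ and $Q$.

Suppose also that $t_{\rm mix}(Q)\le\tau$, and that $\pi_i$ and $\pi^Q_i$ differ by a factor of at least $1+3\epsilon$. Then the two sets of correct outputs are disjoint, and
$$\mathbb E_PN\ge\frac{1-2\alpha}{\chi}\ln\frac{1-\alpha}{\alpha}\gtrsim\frac\Lambda\chi.\tag{11}$$
For a chain $Q$ on the same space $\Sigma$, (1) gives
$$m\pi_i^Q-1=\pi^Q\big((P-Q)h\big).\tag{12}$$
We construct one alternative for each term of $\Gamma$.

**The term $\tau/\epsilon$.** Let $\beta=4/\tau$ and $\gamma=3\epsilon\beta$. Add a state $z$, and set
$$Q(x,\cdot)=(1-\gamma)P(x,\cdot)+\gamma\delta_z,\qquad Q(z,\cdot)=(1-\beta)\delta_z+\beta\pi .$$
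Then $\pi^Q=(\pi+3\epsilon\delta_z)/(1+3\epsilon)$. After $\tau$ steps, the distance to $\pi^Q$ is at most $\gamma\tau+2^{-8}+3\epsilon<1/4$ from any $x\in\Sigma$. From $z$ it is at most $(1-\beta-\gamma)^\tau<1/4$. Since $\chi\le2\gamma$, (11) gives $\mathbb E_PN\gtrsim\tau\Lambda/\epsilon$.

**The term $H/\epsilon$.** We may assume $H\ge\tau$. Then (4) with $t=t_{\rm mix}$ gives $\pi(h)\ge3H/8$. Let $\gamma=12\epsilon/H$ and
$$Q(x,\cdot)=(1-\gamma)P(x,\cdot)+\gamma\delta_i.$$
Differences of rows of $Q^t$ are $(1-\gamma)^t$ times those of $P^t$, so $t_{\rm mix}(Q)\le\tau$. By (2), the law $\pi^Q=\gamma\sum_t(1-\gamma)^tP^t(i,\cdot)$ is within $2\gamma t_{\rm mix}\le3\epsilon$ of $\pi$. So (12) gives
$$m\pi_i^Q-1=\gamma\,\pi^Q(Ph)\ge\gamma H/4=3\epsilon.$$
Again $\chi\le2\gamma$, so $\mathbb E_PN\gtrsim H\Lambda/\epsilon$.

**The term $S^2/\epsilon^2$.** We may assume $S^2\ge256\epsilon\bar H$. Let $\Sigma_+=\{x:\sigma(x)\ge S/2\}$ and $\gamma=16\epsilon/S$, so that $\gamma^2\bar H\le\epsilon$. Put $\xi(x,y)=(h(y)-Ph(x))/\sigma(x)$ for $x\in\Sigma_+$, and $\xi=0$ otherwise. Define
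$$Q(x,y)=P(x,y)\big(1-\gamma\xi(x,y)\big).$$
Under $P(x,\cdot)$, the function $\xi$ has mean zero and second moment at most one, and $|\gamma\xi|\le1/8$. So $Q$ is an irreducible chain and $\chi\le\gamma^2$. By Pinsker's inequality, any two rows of $Q^\tau$ are within $2^{-8}+2\sqrt{\tau\gamma^2/2}<1/4$ of each other. Hence $t_{\rm mix}(Q)\le\tau$.

Let $F=\sum_{t<T}(\sigma\mathbf 1_{\Sigma_+})(X_t)$. By (1), $mS/2\le\mathbb E_iF\le mS$. Since $\sigma\mathbf 1_{\Sigma_+}\le2\sigma^2/S$, (6) gives $\sup_y\mathbb E_yF\le4H^2/S$. Then (5) gives $\mathbb E_iF^2\le8mH^2$.

Let $\mathcal L_t=\prod_{s<t}(1-\gamma\xi(X_s,X_{s+1}))$ be the likelihood ratio. Because $\sum_yP(x,y)\xi(x,y)h(y)\ge0$,
$$\sum_yP(x,y)(1-\gamma\xi(x,y))^2h(y)\le Ph(x)+\gamma^2H\le h(x)+m\mathbf 1_i(x)-\tfrac12 .$$
Evaluate this at $X_t$, multiply by $\mathcal L_t^2\mathbf 1_{\{T>t\}}$, take expectations and telescope. This gives $\sum_t\mathbb E_i[\mathcal L_t^2;T>t]\le2m$. Orthogonality of martingale increments then gives $\mathbb E_i(\mathcal L_T-1)^2\le2m\gamma^2$. By Cauchy–Schwarz,
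$$|\mathbb E_i^QF-\mathbb E_iF|\le4m\gamma H\le mS/4 .$$
Thus $\mathbb E_i^QF\ge mS/4$. Since $(P-Q)h=\gamma\sigma\mathbf 1_{\Sigma_+}$, (12) yields
$$m\pi_i^Q-1=\gamma\,\pi_i^Q\,\mathbb E^Q_iF\ge4\epsilon\,m\pi_i^Q.$$
So $\pi_i^Q\ge(1+4\epsilon)\pi_i$, and (11) gives $\mathbb E_PN\gtrsim S^2\Lambda/\epsilon^2$. ∎

## 7. Proof of Corollary 3

**(a)** If $S=0$, then the return time to $i$ is constant, and aperiodicity forces $n=1$. So $S>0$. Choose a finite $A_0\ni i$ with $\bar H^2\pi(A_0^c)\le S^2$. With $x=\Lambda/\epsilon^2$,
$$R_1\le S^2x+\tau\bar H\sqrt{|A_0|x}\,\ln(\bar Hx).$$
This is at most $2S^2x\le2\Gamma$ for large $x$.

**(b)** We bound gradients by entropy increments, in the spirit of [13]. Let $\phi_t=mP^t\mathbf 1_i$, so that $\pi(\phi_t)=1$. Let $\mathrm{Ent}_t=\pi(\phi_t\ln\phi_t)\ge0$. By (3), $S\le\sum_{t\ge0}\pi(\sigma_{\phi_t})$.

If $P(x,y)>0$, then $\phi_t(y)\le\phi_{t+1}(x)/p$. Since $(z\ln z)''=1/z$, strong convexity gives the pointwise bound
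$$\sigma_{\phi_t}^2\le\frac2p\,\phi_{t+1}\big[P(\phi_t\ln\phi_t)-\phi_{t+1}\ln\phi_{t+1}\big].$$
By Cauchy–Schwarz, $\pi(\sigma_{\phi_t})^2\le\frac2p(\mathrm{Ent}_t-\mathrm{Ent}_{t+1})$. A block of $r$ consecutive times starting at $t$ therefore contributes at most $\sqrt{2r\,\mathrm{Ent}_t/p}$ to the sum.

Let $j_0=\lceil\log_2m\rceil$. As $\mathrm{Ent}_0=\ln m$, the first $j_0t_{\rm mix}$ times contribute at most $j_0\sqrt{2t_{\rm mix}/p}$. At time $t=(j_0+j)t_{\rm mix}$, (2) gives $\mathrm{Ent}_t\le\pi((\phi_t-1)^2)\le4^{-j}$. So the later blocks of length $t_{\rm mix}$ contribute at most $2\sqrt{2t_{\rm mix}/p}$ in total. This proves the bound on $S$.

The cost bound follows from Theorem 1 with $R_2$, using $H\le2\tau m$, $n\le100m$ and $\ln m\le\ell$.

**(c)** First, $R_0\le2H\Lambda/\epsilon^2\le2\Gamma/\epsilon$.

Now let $H\ge16\tau$. By (1), $m\pi(h)=\mathbb E_i[T(T-1)/2]$, so $V=2\pi(h)+1-m$. By (4) with $t=2\tau$, $\pi(h)\ge5H/8$. Hence $V\ge H/4$ and $S\ge V/H\ge1/4$.

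Put $y=\bar HS\Lambda/\epsilon^2$, so that $H\Lambda/\epsilon^2\le4y$. Using $\min\{u,v\}\le u^{1/3}v^{2/3}$,
$$\min\{R_0,R_2\}\lesssim\min\{y,\ \ell\sqrt{n\tau y}\}+(n\ell)^{1/3}y^{2/3}\lesssim(n\tau\ell^2)^{1/3}y^{2/3}.$$
Finally, $y^{2/3}=(\bar H\Lambda/\epsilon)^{2/3}(S^2/\epsilon^2)^{1/3}\le\Gamma$. ∎

## 8. Proof of Theorem 4

**The chains.** Let $C_0$ be a large constant and take $c\le(2C_0)^{-3}$. Let $a>0$ be sufficiently small in terms of $n,\epsilon,\tau$, and put $q=C_0\epsilon n^{2/3}a^2$. For $s\in\{0,1\}^n$, define a chain on $\{i,z\}\cup[n]$ as follows.

* From $x\in[n]$, go to $z$ with probability $a$ and to $i$ with probability $qs_x$.
* From $z$, go to $i$ with probability $a$.
* From every state, go with the remaining probability to a uniform element of $[n]$.

Every row is within $2a$ of the uniform law on $[n]$, so $t_{\rm mix}=1$. The stationary law is constant on $[n]$, with $w=\pi([n])\ge1-2a$. Writing $|s|=\sum_xs_x$, the balance equations give
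$$\pi_z=aw,\qquad\pi_i=wa^2\big(1+C_0\epsilon n^{-1/3}|s|\big).\tag{13}$$
Call $s$ *typical* if $|s|\le2n^{2/3}$. For typical $s$, the bracket in (13) lies in $[1,2]$. Since $m\le H\le2m$, we get $H\asymp a^{-2}$, and $H\ge16\tau$ for small $a$.

**Typical chains have $\Gamma\lesssim H/\epsilon$.** Let $\bar h$ be the average of $h$ on $[n]$. First-step analysis gives $|h(x)-\bar h|\le qH$ on $[n]$, and $|h(z)-\bar h|\le1+aH$. Therefore
$$\sigma(i)\le qH,\qquad\sigma(z)\le qH+\sqrt aH,\qquad\sigma(x)\le qH+\sqrt a(1+aH)+s_x\sqrt qH .$$
It follows that $S^2\lesssim(qH)^2+1/a+n^{-2/3}qH^2$. The last term is $O(\epsilon H)$, and the other two are at most $\epsilon H$ for small $a$. So $\Gamma\lesssim H/\epsilon$.

**Some typical chain is hard.** Draw the bits $s_x$ independently with mean $n^{-1/3}$. For $n\ge n_0$, the vector $s$ is typical with probability at least $7/8$. Let $N_0=n/(4q)$.

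Consider a completed transcript, including the algorithm's random choices, with at most $N_0$ queries and in which at most $n/4$ states of $[n]$ have returned $i$. The second condition is automatic when $s$ is typical.

The likelihood factorises over states, so the bits are independent given the transcript. At least $n/2$ states were queried at most $1/q$ times and never returned $i$. For each of them, the likelihood ratio of $s_x=1$ to $s_x=0$ lies in $[(1-2q)^{1/q},1]\subseteq[e^{-4},1]$. So the posterior variance of $|s|$ is $\Omega(n^{2/3})$.

By (13), if $s$ is typical and the output is correct, then $|s|$ lies in an interval of length $8n^{1/3}/C_0$ determined by the output. By the Berry–Esseen theorem, a sum of independent Bernoulli variables with variance $v$ lies in a given interval of length $l$ with probability $O((l+1)/\sqrt v)$. Here that probability is $O(1/C_0+n^{-1/3})$, which is at most $1/8$ for large $C_0$ and $n_0$.

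The algorithm is correct with probability at least $3/4$. Hence
$$\mathbb P(s\text{ typical},\ N>N_0)\ge\tfrac34-\tfrac18-\tfrac18=\tfrac12 .$$
Some typical $s$ therefore has $\mathbb EN\ge N_0/2\gtrsim n^{1/3}H/\epsilon\gtrsim n^{1/3}\Gamma$. ∎
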